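\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\vec}{\mathbf}
\newcommand{\A}{\vec{A}}
\newcommand{\bb}{\vec{b}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\mathsf{lan}}
\newcommand{\har}{\mathsf{har}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\sign}{sign}

\title{Near-optimality of Lanczos-based approximation\\ of the matrix sign function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
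\maketitle

\begin{abstract}
We compare the Lanczos approximation (Lanczos-FA) to $\sign(\A)\bb$, where $\A$ is a Hermitian indefinite matrix with condition number $\kappa$, with the best approximation from the same Krylov subspace. Apart from results for linear systems, existing guarantees of this kind need a function with no singularity between the extreme eigenvalues. For the sign function, the $k$-th iterate can miss the optimal error by a factor exponential in $k$. We prove that the best of the first $k$ iterates is nevertheless within a factor $O(\kappa^{3/2}\sqrt{k})$ of optimal for every $\A$ and $\bb$, and that the dependence on $k$ is sharp. When harmonic Ritz values replace the Ritz values, every iterate is within a factor $O(\kappa\sqrt{k})$ of optimal, and this is sharp in both parameters. The proofs use the Cauchy integral formula to bound errors from above and from below by the residual of one shifted linear system.
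\end{abstract}

\section{Introduction}

Computing $\sign(\A)\bb$, for a nonsingular Hermitian matrix $\A$ and a vector $\bb$, amounts to splitting $\bb$ between the positive and negative invariant subspaces of $\A$. This is the main cost of applying the overlap operator in lattice quantum chromodynamics \cite{eshof}. After a shift, it is also the problem of principal component projection \cite{frostig}.

For large matrices one usually approximates from the Krylov subspace $\Kr_k=\{p(\A)\bb:\deg p<k\}$. In $k$ steps, the Lanczos algorithm finds an orthonormal basis $\vec{Q}_k$ of $\Kr_k$ and a real symmetric tridiagonal matrix $\vec{T}_k$ with
\[
\A\vec{Q}_k=\vec{Q}_k\vec{T}_k+\beta_k\vec{q}_{k+1}\vec{e}_k^{\mathsf T}.
\]
We work in exact arithmetic and assume $\beta_1,\ldots,\beta_k\neq0$, since the approximations below are exact at a breakdown. We set $\sign(0)=1$ and $\kappa=\|\A\|_2\|\A^{-1}\|_2$.

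\begin{definition}
The Lanczos-FA iterate and the optimal error at step $k$ are
\[
\lan_k:=\vec{Q}_k\sign(\vec{T}_k)\vec{Q}_k^{\mathsf H}\bb,
\qquad
\opt_k:=\min_{\vec{x}\in\Kr_k}\|\sign(\A)\bb-\vec{x}\|_2 .
\]
If $\vec{T}_k$ is invertible, the harmonic iterate \cite{eshof} is
\[
\har_k:=\vec{Q}_k\sign(\vec{H}_k)\vec{Q}_k^{\mathsf H}\bb,
\qquad
\vec{H}_k:=\vec{T}_k+\beta_k^2\vec{T}_k^{-1}\vec{e}_k\vec{e}_k^{\mathsf T}.
\]
\end{definition}

Both iterates cost $k$ products with $\A$, and both have the form $p(\A)\bb$ with $p$ an interpolant of the sign function. For $\lan_k$ the nodes are the eigenvalues of $\vec{T}_k$ (the Ritz values). For $\har_k$ they are the eigenvalues of $\vec{H}_k$ (the harmonic Ritz values).

\subsection{Optimality bounds for Lanczos-FA}

The classical bound for Lanczos-FA involves uniform polynomial approximation on $[\lambda_{\min}(\A),\lambda_{\max}(\A)]$. For a function with a jump in that interval, it does not even imply convergence.

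A much stronger kind of guarantee compares the error with the optimal error for the given $\A$ and $\bb$. Amsel et al.\ \cite{amsel} proved such \emph{near instance optimality} for rational functions with real poles outside the spectral interval. Schweitzer \cite{schweitzer} proved it for Stieltjes functions of positive definite matrices, and Chen and Persson \cite{persson} found the sharp factor $\frac12(\kappa^{1/2}+\kappa^{-1/2})$ for that class.

When the function has a singularity between the extreme eigenvalues, Ritz values can come close to it. In the experiments of \cite{amsel} the error then oscillates but keeps returning to nearly the optimal value, and an explanation is left open. To our knowledge it has been explained only for $1/x$, where the smallest of the first $k$ residuals is within a factor $\sqrt{k+1}$ of the minimal residual \cite{meurant}. We settle the question for the sign function.

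\subsection{Our approach and roadmap}

We start from an idea of Chen, Greenbaum, Musco, and Musco \cite{cgmm}. The residuals of all shifted linear systems are parallel, so the Cauchy integral formula reduces the error for a matrix function to the error for a single system. For the step function they place the shift at the jump and obtain an upper bound.

Two changes turn this reduction into an optimality result. First, we integrate along a vertical line, where the integral becomes an expectation under a log-concave distribution. This determines its sign and gives lower bounds as well as upper bounds. Second, we move the shift from the jump to the nearby maximum of the MINRES residual polynomial.

Section~\ref{sec:cif} derives the error formula, states the main theorems, and discusses related work. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:examples} gives examples showing their sharpness. Standard facts on linear systems are collected in Appendix~\ref{sec:linear}.

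\section{Sign function error and the Cauchy integral formula}\label{sec:cif}

Scale the problem so that $\|\A\|_2=\|\bb\|_2=1$, and put $\delta=1/\kappa$. Let $\mu$ be the spectral measure of $(\A,\bb)$. It is supported in $\{\delta\le|x|\le1\}$, and we write
\[
\|f\|^2:=\int f^2\dd\mu=\|f(\A)\bb\|_2^2 .
\]
Let $s_t$ be the indicator function of $(t,\infty)$, and let $s=s_0$. The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\begin{definition}\label{def:omega}
Let $\omega$ be a polynomial of degree $j\geq1$ with simple real zeros $\theta_1,\ldots,\theta_j$ and $\omega(0)>0$. Let $P_\omega$ be the polynomial of degree less than $j$ that interpolates $s$ at these zeros. Let $W(\omega)$ be the largest open interval containing $0$ on which $\omega>0$. For $t\in W(\omega)$ define
\[
X_t:=\sum_{i=1}^j\frac{E_i}{\theta_i-t},
\qquad
v_\omega(t):=(\E X_t^2)^{1/2}
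=\Bigg(\frac{\omega'(t)^2}{\omega(t)^2}+\sum_{i=1}^j\frac1{(\theta_i-t)^2}\Bigg)^{1/2},
\]
where $E_0,E_1,\ldots$ are independent exponential random variables of mean one.
\end{definition}

Interpolating $1/(x-z)$ at the zeros of $\omega$ gives an approximate solution of $(\A-z\vec{I})\vec{x}=\bb$ with residual $\omega(\A)\bb/\omega(z)$. The next lemma expresses the step function error through the residual at the single shift $t$.

\begin{lemma}\label{lem:formula}
For $t\in W(\omega)$ and real $x\neq t$,
\[
s_t(x)-P_\omega(x)=\sign(x-t)\,\frac{\omega(x)}{\omega(t)}\,
\E\big[e^{-|x-t||X_t|}\,\mathbf{1}_{\{(x-t)X_t<0\}}\big].
\]
\end{lemma}

\begin{proof}
There is no zero of $\omega$ between $0$ and $t$, so Lagrange's formula gives
\[
P_\omega(x)=\sum_{\theta_i>t}\frac{\omega(x)}{\omega'(\theta_i)(x-\theta_i)},
\qquad
1-P_\omega(x)=\sum_{\theta_i<t}\frac{\omega(x)}{\omega'(\theta_i)(x-\theta_i)}.
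\]
It follows that
\begin{equation}\label{eq:cauchy}
s_t(x)-P_\omega(x)=\frac1{2\pi \mathrm{i}}\int_{t-\mathrm{i}\infty}^{t+\mathrm{i}\infty}\frac{\omega(x)}{\omega(z)}\,\frac{\mathrm{d}z}{x-z}.
\end{equation}
Indeed, the integrand is $O(|z|^{-2})$, and we may close the contour on the side that does not contain $x$. For $z=t+\mathrm{i}y$,
\[
\frac{\omega(t)}{\omega(z)}\cdot\frac{x-t}{x-z}
=\Big(1-\frac{\mathrm{i}y}{x-t}\Big)^{-1}\prod_{i=1}^j\Big(1-\frac{\mathrm{i}y}{\theta_i-t}\Big)^{-1}
\]
is the characteristic function of $X_t+E_0/(x-t)$. By Fourier inversion, \eqref{eq:cauchy} equals $\omega(x)/((x-t)\omega(t))$ times the density of this variable at $0$. Conditioning on $X_t$ shows that this density is $|x-t|$ times the expectation in the statement.
\end{proof}

\begin{corollary}\label{cor:twosided}
Let $t\in W(\omega)$ and $v=v_\omega(t)$. For all real $x$,
\begin{equation}\label{eq:upper}
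|s_t(x)-P_\omega(x)|\le\frac{|\omega(x)|}{\omega(t)}\min\Big\{1,\frac{C}{v|x-t|}\Big\}.
\end{equation}
If $\omega'(t)=0$, then also
\begin{equation}\label{eq:lower}
|s_t(x)-P_\omega(x)|\ge\frac{|\omega(x)|}{\omega(t)}\cdot\frac{c}{1+v|x-t|}.
\end{equation}
\end{corollary}

\begin{proof}
The density of $X_t$ is a convolution of log-concave densities and is therefore log-concave. A log-concave density $\varphi$ on $\mathbb{R}$ with mean $0$ and variance $1$ satisfies $\varphi\le1$ everywhere and $\varphi\ge2^{-8}$ on $[-1/9,1/9]$ \cite[Section~5]{lovasz}. Between $0$ and $y$ we have $\varphi\ge\min\{\varphi(0),\varphi(y)\}$, so $\varphi(y)\le1/|y|$ for $|y|>2^8$. Thus $\varphi(y)\le C/(1+|y|)$ for all $y$.

Let $X_t$ have mean $m$ and standard deviation $\varsigma$, so that $\varsigma+|m|\ge v$. Its density at $y$ is at most $C/(\varsigma+|y-m|)$, and hence at most $C/v$ for $|y|\le v/2$. With $a=|x-t|>0$,
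\[
\E e^{-a|X_t|}\le\frac{C}{av}+e^{-av/2}\le\frac{C}{av},
\]
which gives \eqref{eq:upper}. If $\omega'(t)=0$, then $m=0$ and $\varsigma=v$. The expectation in Lemma~\ref{lem:formula} is then at least $2^{-8}v^{-1}\int_0^{v/9}e^{-ay}\dd y\ge c/(1+av)$. The case $x=t$ follows by letting $x\uparrow t$.
\end{proof}

\subsection{Bounds in terms of the optimal error}

We can now state our main results.

\begin{theorem}\label{thm:lan}
There is an absolute constant $C$ such that, for every nonsingular Hermitian $\A$, every $\bb$, and every $k\geq1$,
\[
\min_{1\le j\le k}\|\sign(\A)\bb-\lan_j\|_2\le C\,\kappa\sqrt{k}\,\min\{\kappa,k\}^{1/2}\,\opt_k .
\]
\end{theorem}

\begin{theorem}\label{thm:har}
In the same setting, if $\vec{T}_k$ is invertible, then
\[
\|\sign(\A)\bb-\har_k\|_2\le C\,\kappa\sqrt{k}\;\opt_k .
\]
\end{theorem}

Both theorems compare with the optimum at the same step $k$. Proposition~\ref{prop:sharp} shows that Theorem~\ref{thm:har} is sharp up to the value of $C$. It also shows that Theorem~\ref{thm:lan} needs both the minimum over $j$ and the factor $\sqrt k$.

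The theorems give a priori bounds through
\[
\opt_k\le\|\bb\|_2\min_{\deg p<k}\ \max_{\lambda\in\Lambda(\A)}|\sign(\lambda)-p(\lambda)|,
\]
where $\Lambda(\A)$ is the spectrum. Here $p$ has to be accurate only at the eigenvalues, so the bounds reflect clusters, outliers, and asymmetry.

A good index $j$ can also be found a posteriori. If $\vec{T}_k$ is invertible, choose $j\le k$ to minimize $\|\lan_j-\har_k\|_2$, which requires only $\vec{T}_k$ and $\beta_k$. By the two theorems and the triangle inequality, this iterate satisfies the bound of Theorem~\ref{thm:lan}.

\subsection{Comparison with previous work}

The closest optimality results are \cite{amsel,schweitzer,persson}. Chen and Persson write the error as an orthogonal polynomial times a factor of constant sign, and our Lemma~\ref{lem:opt} is in the same spirit. Their bound depends on the ratio between the largest and smallest values of that factor on the spectrum. For the sign function the factor changes sign, and its modulus can vary exponentially in $k$.

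One can apply \cite{persson} to $\sign(\A)\bb=(\A^2)^{-1/2}\A\bb$. This concerns a different algorithm and compares it only with odd polynomials, which can be arbitrarily far from optimal (Example~\ref{ex:odd}). The method of \cite{lanczosor} is optimal for rational functions in a norm that depends on the denominator, and we know of no comparison with $\opt_k$ for the sign approximations derived from it.

Representations such as \eqref{eq:cauchy} are well known \cite{fgs,cgmm}. The step function bound of \cite{cgmm} is a multiple of the error for $\A\vec{x}=\bb$, and this error can exceed $\opt_k$ by an exponential factor (Example~\ref{ex:linear}). The densities of Definition~\ref{def:omega} are P\'olya frequency functions \cite{schoenberg}. Our choice of shift mirrors the critical point of Green's function, which governs uniform approximation of the sign function on two intervals \cite{eremenko}. Inner products with a quadratic weight, like the one in Section~\ref{sec:har}, appear in the analysis of the Radau--Lanczos method \cite{radau}.

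Lemma~\ref{lem:select} extends the comparison of Galerkin and minimal residuals in \cite{cullum,meurant} from one shift to two. It finds a step with no Ritz value between the two shifts. A related result of Denisov and Simon \cite{denisov} keeps Ritz values out of a small neighborhood of one point in a spectral gap.

\section{Applying the error formula}\label{sec:proofs}

Let $p_0=1,p_1,\ldots,p_k$ be the orthonormal polynomials of $\mu$, with signs chosen so that $p_j(0)\ge0$. The zeros of $p_j$ are the eigenvalues of $\vec{T}_j$. Define
\begin{equation}\label{eq:U}
U_j(x):=\sum_{i=0}^jp_i(0)p_i(x),\qquad Z_j:=U_j(0)=\|U_j\|^2,\qquad u:=U_k/\sqrt{Z_k}.
\end{equation}
Then $U_j/Z_j$ is the MINRES residual polynomial, $\|u\|=1$, and
\begin{equation}\label{eq:reproduce}
\int U_j\,q\dd\mu=q(0)\qquad\text{whenever }\deg q\le j.
\end{equation}

Theorem~\ref{thm:har} assumes that $\vec{T}_k$ is invertible. In Theorem~\ref{thm:lan} we may assume that all of $\vec{T}_1,\ldots,\vec{T}_k$ are invertible. Indeed, replacing $\A$ by $\A+\xi\vec{I}$ with small $\xi>0$ achieves this without changing $\sign(\A)$, $\lan_j$, or $\opt_k$, and the condition number is continuous in $\xi$. Under these assumptions, replacing $\A$ by $-\A$ does not change the errors to be bounded.

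By Lemma~\ref{lem:radau}, the zeros $\tau_1,\ldots,\tau_k$ of $u$ are the harmonic Ritz values, and $|\tau_i|\ge\delta$. The same lemma provides a probability measure $\hat\mu$ on $\{0,\tau_1,\ldots,\tau_k\}$ that agrees with $\mu$ on polynomials of degree at most $2k$.

Let $p_*$ be the best approximation to $s$ of degree less than $k$ in the norm $\|\cdot\|$. Then
\[
\eps:=\|s-p_*\|=\tfrac12\opt_k,
\]
and the errors of $\lan_j$ and $\har_k$ are $2\|s-P_{p_j}\|$ and $2\|s-P_u\|$.

First suppose that all $\tau_i$ have the same sign, say negative. By interlacing the zeros of $p_k$ are negative too, so $P_u=P_{p_k}=0$. Since $\int xp_*^2\dd\mu=\int xp_*^2\dd\hat\mu\le0$,
\[
\delta\int_{x>0}p_*^2\dd\mu\le\int_{x<0}p_*^2\dd\mu\le\eps^2 .
\]
Hence $\|s\|\le(1+\sqrt\kappa)\eps$, and both theorems hold.

From now on $u$ has zeros of both signs. Then $\log u$ is strictly concave on the bounded interval $W(u)$ and has a unique maximizer $\sigma$. We may assume $\sigma\ge0$. Put
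\[
M:=\frac1{u(\sigma)},\qquad v:=v_u(\sigma)=\Big(\sum_{i=1}^k(\tau_i-\sigma)^{-2}\Big)^{1/2}.
\]
Thus $M$ is the norm of the residual at the shift $\sigma$. By Lemma~\ref{lem:formula} with $t=0$, we can write
\[
e:=s-P_u=ug\qquad(x\neq0),
\]
where $xg(x)\ge0$, and $|g|$ is continuous and nonincreasing in $|x|$ on each half-line.

\subsection{A lower bound for the optimal error}

\begin{lemma}\label{lem:opt}
Let $F:=\int|x|\,|g|\,u^2\dd\mu$. Then $v\sigma\le2k$, $F\le\eps$, and
\begin{align}
M&\le C\kappa(\sqrt k+v\sigma)\,\eps,\label{eq:M}\\
MF&\le C\big(1+v(1+\sigma)\big)\,\eps^2.\label{eq:MF}
\end{align}
\end{lemma}

\begin{proof}
Since $u'(\sigma)=0$,
\[
v\le\sum_i\frac1{|\tau_i-\sigma|}=2\sum_{\tau_i<0}\frac1{\sigma-\tau_i}\le\frac{2k}{\sigma+\delta},
\]
so $v\sigma\le2k$. If $\sigma\le\delta/2$, then $|\tau_i-\sigma|\ge\delta/2$ and $v\delta\le2\sqrt k$. Otherwise $v\delta\le2v\sigma$. In both cases
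\begin{equation}\label{eq:V}
1+v(\delta+\sigma)\le3(\sqrt k+v\sigma).
\end{equation}

By \eqref{eq:reproduce}, $xu$ is orthogonal to all polynomials of degree less than $k$. With $G:=\int|x|u^2\dd\mu\le1$, this gives
\begin{equation}\label{eq:test}
F=\int xu\,(s-P_u)\dd\mu=\int xu\,(s-p_*)\dd\mu\le\eps\|xu\|\le\eps\sqrt G\le\eps .
\end{equation}
Next we claim that
\[
|g(x)|\ge\frac{cM}{1+v(|x|+\sigma)}\qquad(x\ne0).
\]
For $x\notin[0,\sigma]$ we have $s(x)=s_\sigma(x)$, and the claim follows from \eqref{eq:lower}. For $0<x\le\sigma$, monotonicity and \eqref{eq:lower} give $|g(x)|\ge\lim_{y\downarrow\sigma}|g(y)|\ge cM$.

On the support of $\mu$ we therefore have $|xg(x)|\ge cM\delta/(1+v(\delta+\sigma))$. The same lower bound holds for $F$, and \eqref{eq:M} follows from \eqref{eq:V} and \eqref{eq:test}. On the support we also have $|g|\ge\gamma:=cM/(1+v(1+\sigma))$. Thus $F\ge\gamma G$, so $\gamma F\le F^2/G\le\eps^2$, which is \eqref{eq:MF}.
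\end{proof}

\subsection{The harmonic iterate}\label{sec:har}

The factor $g$ is much larger than $M$ only between $0$ and $\sigma$. To handle the eigenvalues there, we use the fact that $\hat\mu$ has no mass in $(0,\sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm:har}]
Let $\eta=(\sigma+\delta)/(2k)$ and $D=(0,\sigma-\eta]$, which may be empty. For $x\notin[0,\sigma]$, \eqref{eq:upper} gives $|g(x)|\le M$. For $x\in(0,\sigma]\setminus D$, letting $t\uparrow x$ in \eqref{eq:upper} gives $|g(x)|\le1/u(x)$, and
\[
\frac{u(x)}{u(\sigma)}\ge\prod_{\tau_i<0}\frac{x-\tau_i}{\sigma-\tau_i}\ge\Big(1-\frac1{2k}\Big)^k\ge\frac12 .
\]
So $|g|\le2M$ outside $D$, and Lemma~\ref{lem:opt} yields
\begin{equation}\label{eq:outside}
\int_{x\notin D}e^2\dd\mu\le2M\kappa F\le C\kappa^2k\,\eps^2 .
\end{equation}

Now let $\rho(x)=|x||x-\sigma|$, which is at most $1+\sigma$ on the support of $\mu$. For $x\in[-1,1]\setminus[0,\sigma]$, \eqref{eq:upper} gives
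\[
|x-\sigma||g(x)|\le M\min\Big\{1+\sigma,\frac Cv\Big\}\le\frac{CM(1+\sigma)}{1+v(1+\sigma)} .
\]
By \eqref{eq:MF}, it follows that $\int_{x\notin[0,\sigma]}\rho e^2\dd\mu\le C(1+\sigma)\eps^2$.

The polynomial $d=p_*-P_u$ has degree less than $k$, and $x(x-\sigma)\ge0$ on the support of $\hat\mu$. Hence $\int x(x-\sigma)d^2\dd\mu\ge0$, that is,
\[
\int_{[0,\sigma]}\rho d^2\dd\mu\le\int_{x\notin[0,\sigma]}\rho d^2\dd\mu .
\]
Moreover $e-d=s-p_*$, so $\int\rho(e-d)^2\dd\mu\le(1+\sigma)\eps^2$. Two applications of the triangle inequality in $L^2(\rho\dd\mu)$ now give
\[
\int_{[0,\sigma]}\rho e^2\dd\mu\le C(1+\sigma)\eps^2 .
\]
At every eigenvalue in $D$ we have $\rho\ge\delta\eta\ge(1+\sigma)\delta^2/(2k)$. Thus $\int_De^2\dd\mu\le C\kappa^2k\eps^2$. Adding \eqref{eq:outside} completes the proof.
\end{proof}

\subsection{The Lanczos-FA iterates}

To use \eqref{eq:upper} with $\omega=p_j$ and $t$ near $\sigma$, we need a step with no Ritz value in $[0,t]$ and a small residual at the shift $t$. The next lemma supplies one. Parts (b) and (c) are what give the sharp power of $k$. Put $K=\min\{4\sqrt\kappa,\sqrt{k+1}\}$ and $v_{p_0}=0$.

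\begin{lemma}\label{lem:select}
Suppose $\vec{T}_1,\ldots,\vec{T}_k$ are invertible, and let $t\in W(u)$ with $t\ge0$. There is $j\in\{0,\ldots,k\}$ such that
\begin{enumerate}
\item[(a)] $p_j>0$ on $[0,t]$, and $p_j(t)\ge u(t)/(2K)$;
\item[(b)] if $t>0$, then $2v_{p_j}(t)\ge u'(t)/u(t)-1/t$;
\item[(c)] if $t>0$ and $j\ge1$, then $\displaystyle\int\frac{x}{x-t}\,\frac{p_j(x)^2}{p_j(t)^2}\dd\hat\mu\le\frac1{p_j(t)^2}+\frac4{u(t)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_i=U_i(t)$ and $S_{-1}=0$. By Lemma~\ref{lem:radau}, $U_i>0$ on $[0,t]$ for $0\le i\le k$. Let $l\geq0$ be the smallest index such that
\begin{equation}\label{eq:S}
S_i\ge S_k/2\qquad\text{for all }l\le i\le k,
\end{equation}
and let $j$ maximize $p_i(t)$ over $l\le i\le k$.

(a) We have $\sum_{i=l}^kp_i(0)p_i(t)=S_k-S_{l-1}>S_k/2$. By Lemma~\ref{lem:sum},
\[
p_j(t)\ge\frac{S_k}{2K\sqrt{Z_k}}=\frac{u(t)}{2K}.
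\]
Since $p_j(0)$ and $p_j(t)$ are positive, $p_j$ has an even number of zeros in $(0,t)$. By interlacing, two such zeros would enclose a zero of $U_j$. Hence there are none.

(b) Let $L_i=U_i'(t)/U_i(t)$. The Christoffel--Darboux formulas state that, for a constant $\gamma_i$,
\[
xU_{i-1}=\gamma_i\big(p_{i-1}(0)p_i-p_i(0)p_{i-1}\big),
\qquad
\sum_{r<i}p_r^2=\gamma_i(p_i'p_{i-1}-p_{i-1}'p_i).
\]
Together they give $(xU_{i-1})'p_i-xU_{i-1}p_i'=p_i(0)\sum_{r<i}p_r^2\ge0$. Multiply by $p_i(0)$, substitute $p_i(0)p_i=U_i-U_{i-1}$, evaluate at $t$, and divide by $S_{i-1}S_i$. The result is
\[
t(L_i-L_{i-1})\le1-S_{i-1}/S_i\le\log(S_i/S_{i-1}).
\]
Summing over $j<i\le k$ and using \eqref{eq:S}, we obtain $L_j\ge L_k-1/t$, where $L_k=u'(t)/u(t)$.

It remains to show $2v_{p_j}(t)\ge L_j$, which is trivial for $j=0$. For $j\ge1$, pair each zero $\theta$ of $p_j$ with the nearest zero $\tau$ of $xU_j$ on its left. The smallest positive zero $\theta_+$ is paired with $0$. Every other pair has $\tau<\theta<0$ or $t<\tau<\theta$, so $1/(t-\theta)\ge1/(t-\tau)$. The only unpaired zero of $xU_j$ is the largest one, which is either $0$ or greater than $t$. Therefore
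\[
\frac{p_j'(t)}{p_j(t)}+\frac1{\theta_+-t}\ge L_j,
\]
where the second term is omitted if $p_j$ has no positive zero. Each term on the left is at most $v_{p_j}(t)$.

(c) Let $h(x)=x/(x-t)$, $m_i=\int U_ih\dd\hat\mu$, and $y_i=\int p_ih\dd\hat\mu$. For a nonconstant polynomial $q$, the function $(q-q(t))h$ is a polynomial that vanishes at $0$ and has the same leading term as $q$. Orthonormality and \eqref{eq:reproduce} also hold for $\hat\mu$. So for $1\le i\le k$,
\begin{gather*}
\int U_ip_ih\dd\hat\mu=p_i(t)m_i,\qquad\int U_{i-1}p_ih\dd\hat\mu=S_{i-1}y_i,\\
\int p_i^2h\dd\hat\mu=1+p_i(t)y_i .
\end{gather*}
Since $U_i=U_{i-1}+p_i(0)p_i$, these identities imply $y_i=(p_i(t)m_i-p_i(0))/S_i$. Substituting this into $m_{i-1}=m_i-p_i(0)y_i$ gives
\[
\frac{m_{i-1}}{S_{i-1}}=\frac{m_i}{S_i}+\frac{p_i(0)^2}{S_{i-1}S_i}.
\]
Now $m_k=0$, because $xU_k$ vanishes on the support of $\hat\mu$. Summing over $j<i\le k$ and using \eqref{eq:S}, we get $m_j/S_j\le4Z_k/S_k^2=4/u(t)^2$. Finally,
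\[
\int p_j^2h\dd\hat\mu=1+p_j(t)^2\frac{m_j}{S_j}-\frac{p_j(0)p_j(t)}{S_j}\le1+\frac{4p_j(t)^2}{u(t)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
We choose $t\in[0,\sigma]$ below and take $j$ from Lemma~\ref{lem:select}. If $j\ge1$, let $d=P_{p_j}-P_u$. By Theorem~\ref{thm:har}, it then suffices to prove
\begin{equation}\label{eq:goal}
\|d\|^2=\int d^2\dd\hat\mu\le CK^2\kappa^2k\,\eps^2 .
\end{equation}
Note that $d=(s_t-P_u)-(s_t-P_{p_j})$, that $t\in W(u)\cap W(p_j)$, and that $u$ and $p_j$ have unit norm in $L^2(\hat\mu)$.

\emph{Case 1: $v\sigma\le18$.} Take $t=\sigma$. By \eqref{eq:M}, $M\le C\kappa\sqrt k\,\eps$. If $j\ge1$, then \eqref{eq:upper} gives
\[
\|d\|\le\frac1{u(\sigma)}+\frac1{p_j(\sigma)}\le(1+2K)M,
\]
which proves \eqref{eq:goal}. If $j=0$, then Lemma~\ref{lem:select}(a) says that $1\le2KM$. Since $\|s-P_{p_1}\|\le1$, the first iterate satisfies the theorem.

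\emph{Case 2: $v\sigma>18$.} Take $t=\sigma-1/(2v)$, so that $t\ge\sigma/2$. Since $|\tau_i-\sigma|\ge1/v$, for $y\in[t,\sigma]$ we have $|\tau_i-y|/|\tau_i-\sigma|\in[1/2,3/2]$. Hence
\[
\tfrac49v^2\le-(\log u)''(y)\le4v^2 .
\]
Integrating from $\sigma$, where $u'=0$, gives $u'(t)/u(t)\ge2v/9$ and $1/u(t)\le e^{1/2}M$. Thus $v_u(t)\ge2v/9$, and Lemma~\ref{lem:select}(b) gives
\[
2v_{p_j}(t)\ge\frac{2v}{9}-\frac2\sigma\ge\frac v9 .
\]
In particular $j\ge1$.

Every point $x$ in the support of $\hat\mu$ satisfies $x\le0$ or $x>t$. If $x\le0$, then $|x-t|\ge\sigma/2$, and \eqref{eq:upper} gives
\[
|d(x)|\le\frac{C}{v\sigma}\Big(\frac{|u(x)|}{u(t)}+\frac{|p_j(x)|}{p_j(t)}\Big).
\]
If $x>t$, then $P_u(x)=s_t(x)$. Using \eqref{eq:upper}, the inequality $\min\{1,a\}^2\le a$, and $x\ge\sigma/2$, we find
\[
d(x)^2\le\frac{C}{v(x-t)}\,\frac{p_j(x)^2}{p_j(t)^2}
\le\frac{C}{v\sigma}\,\frac{x}{x-t}\,\frac{p_j(x)^2}{p_j(t)^2}.
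\]
The weight $x/(x-t)$ is nonnegative on the whole support of $\hat\mu$. So parts (a) and (c) of Lemma~\ref{lem:select}, followed by \eqref{eq:M}, give
\[
\|d\|^2\le\frac{C}{v\sigma}\Big(\frac1{u(t)^2}+\frac1{p_j(t)^2}\Big)
\le\frac{CK^2M^2}{v\sigma}
\le CK^2\kappa^2\Big(\frac k{v\sigma}+v\sigma\Big)\eps^2 .
\]
Since $18<v\sigma\le2k$, this proves \eqref{eq:goal}.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

One family of diagonal problems shows how far the theorems can be improved.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$ and $\kappa\ge2$. There is a real diagonal matrix $\A$ of order $k+1$ and condition number $\kappa$ such that each of the following holds for some $\bb$ with $\opt_k>0$:
\begin{enumerate}
\item[(a)] $\|\sign(\A)\bb-\lan_k\|_2\ge\big((6/5)^{k-1}-1\big)\opt_k$;
\item[(b)] $\min_{1\le j\le k}\|\sign(\A)\bb-\lan_j\|_2\ge\frac16\sqrt{\kappa k}\;\opt_k$;
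\item[(c)] $\|\sign(\A)\bb-\har_k\|_2\ge\frac17\kappa\sqrt k\;\opt_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct $\lambda_1,\ldots,\lambda_{k-1}\in[-3\delta/2,-\delta]$, and let $q(x)=\prod_i(x-\lambda_i)$. For $0<r<\delta$ and $\zeta>0$, set
\[
\A=\operatorname{diag}(\lambda_1,\ldots,\lambda_{k-1},-1,\delta),
\qquad
\bb=\Big(1,\ldots,1,\ \zeta\sqrt r\,\frac{q(\delta)}{q(-1)},\ \zeta\Big)^{\mathsf T}.
\]
We measure errors for $s(\A)\bb$ and leave $\bb$ unnormalized, since neither choice affects the ratios. The polynomial $q/q(\delta)$ shows that $\eps\le\zeta\sqrt r$. Also $\eps>0$, because a nonzero polynomial of degree less than $k$ cannot vanish at all $k$ negative eigenvalues.

Let $\zeta\to0$. For $j<k$, the space $\Kr_j$ converges to a subspace of $\operatorname{span}(\vec{e}_1,\ldots,\vec{e}_{k-1})$. For small $\zeta$ its Ritz values are therefore negative, so $P_{p_j}=0$ and the error is $\zeta$.

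The vector $q(\A)\bb$ is a multiple of $\vec{y}=\sqrt r\,\vec{e}_k+\vec{e}_{k+1}$. Hence $\Kr_k$ converges to $\operatorname{span}(\vec{e}_1,\ldots,\vec{e}_{k-1},\vec{y})$. The Ritz values converge to $\lambda_1,\ldots,\lambda_{k-1},\theta$, and the harmonic Ritz values converge to $\lambda_1,\ldots,\lambda_{k-1},\tau$, where
\[
0<\theta=\frac{\delta-r}{1+r}\le\delta-r,
\qquad
\tau=\frac{\delta^2+r}{\delta-r}\ge\delta+\frac r\delta .
\]
The two interpolants converge to $q/q(\theta)$ and $q/q(\tau)$. After division by $\zeta$, the last entries of the two error vectors thus converge to $1-q(\delta)/q(\theta)$ and $1-q(\delta)/q(\tau)$. Since $\delta-\lambda_i\le5\delta/2$,
\[
\frac{q(\delta)}{q(\theta)}\ge\Big(1+\frac{2r}{5\delta}\Big)^{k-1},
\qquad
\frac{q(\tau)}{q(\delta)}\ge\Big(1+\frac{2r}{5\delta^2}\Big)^{k-1}.
\]

For (a), take $r=\delta/2$. For (b), take $r=\delta/k$. The first ratio is then at least $6/5$, so all of the first $k$ errors are at least $(1/5-o(1))\zeta$. For (c), take $r=\delta^2/k$. The second ratio is then at least $6/5$, so the harmonic error is at least $(1/6-o(1))\zeta$. In each case, compare with $\eps\le\zeta\sqrt r$ and take $\zeta$ small.
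\end{proof}

The same family shows why earlier bounds do not yield our theorems.

\begin{example}[The shift at the jump]\label{ex:linear}
As $\zeta\to0$, the MINRES residual polynomial converges to $(1-x/\tau)q(x)/q(0)$. The $k$-th entry of the residual, divided by $\zeta\sqrt r$, converges to
\[
\Big(1+\frac1\tau\Big)\frac{q(\delta)}{q(0)}>\Big(\frac53\Big)^{k-1}.
\]
Since $\|\A\|_2=1$, for small $\zeta$ every approximate solution of $\A\vec{x}=\bb$ in $\Kr_k$ has residual and error at least $(5/3)^{k-1}\eps$.
\end{example}

\begin{example}[Odd polynomials]\label{ex:odd}
Let $k\ge3$. By Descartes' rule of signs, an odd polynomial of degree less than $k$ equals $-1$ at no more than $\lfloor k/2\rfloor<k-1$ negative points. The best approximation to $\sign(\A)\bb$ by such polynomials therefore has error bounded away from zero as $\zeta\to0$, while $\opt_k\to0$.
\end{example}

\section{Conclusion and outlook}

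For a fixed condition number $\kappa\ge2$, the best of the first $k$ Lanczos-FA approximations to $\sign(\A)\bb$ has worst-case optimality factor of order exactly $\sqrt k$. For the harmonic iterate no minimum over earlier steps is needed, and the factor has order exactly $\kappa\sqrt k$.

We have not determined the power of $\kappa$ that must accompany $\sqrt k$ for Lanczos-FA; our bounds place it between $1/2$ and $3/2$. Our results also do not cover finite precision arithmetic, or other piecewise analytic functions such as $|x|$ and indicator functions of bounded intervals.

\appendix
\section{Residual polynomials for linear systems}\label{sec:linear}

We use the notation \eqref{eq:U}. The first lemma is classical \cite{golub,paige}.

\begin{lemma}\label{lem:radau}
Suppose $1\le j\le k$ and $\vec{T}_j$ is invertible.
\begin{enumerate}
\item[(a)] The polynomial $xU_j$ has $j+1$ simple real zeros, and $p_j$ has exactly one zero strictly between any two consecutive ones.
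\item[(b)] There is a probability measure on the zeros of $xU_j$ that agrees with $\mu$ on polynomials of degree at most $2j$.
\item[(c)] The zeros of $U_j$ are the eigenvalues of $\vec{H}_j$ and lie outside $(-\delta,\delta)$. If $\vec{T}_k$ is invertible, then $U_j>0$ on $W(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\vec{T}_j$ is invertible, we can change the last diagonal entry of $\vec{T}_{j+1}$ to obtain a singular Jacobi matrix $\hat{\vec{T}}$. Its characteristic polynomial vanishes at $0$ and is orthogonal to all polynomials of degree less than $j$. By \eqref{eq:reproduce}, it is a multiple of $xU_j$. Part (a) is then strict interlacing for Jacobi matrices.

The spectral measure of $(\hat{\vec{T}},\vec{e}_1)$ gives (b), because its moments of order at most $2j$ do not involve the changed entry. This is the Gauss--Radau rule.

If $U_j(\tau)=0$, put $y=xU_j/(x-\tau)$. Then $y(\A)\bb\in\A\Kr_j$, and $(1/x-1/\tau)y=-U_j/\tau$ is orthogonal to $xq$ whenever $\deg q<j$. So the $j$ numbers $1/\tau$ are the Ritz values of $\A^{-1}$ on $\A\Kr_j$. These are the reciprocals of the eigenvalues of $\vec{T}_j^{-1}\vec{Q}_j^{\mathsf H}\A^2\vec{Q}_j=\vec{H}_j$. They lie in $[-\kappa,\kappa]$. Since $\A\Kr_j\subseteq\A\Kr_k$, they also lie between the extreme Ritz values of $\A^{-1}$ on $\A\Kr_k$. This proves (c).
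\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_{i=0}^kp_i(0)\le\min\{4\sqrt\kappa,\sqrt{k+1}\}\sqrt{Z_k}$.
\end{lemma}

\begin{proof}
The bound with $\sqrt{k+1}$ is the Cauchy--Schwarz inequality. For the other bound, \eqref{eq:reproduce} gives
\[
Z_i^{-1/2}=\min\{\|R\|:\deg R\le i,\ R(0)=1\}.
\]
Let $m=2\lceil\kappa\rceil\le4\kappa$. A scaled Chebyshev polynomial in $x^2$, of degree $m$ in $x$, equals $1$ at $0$ and has modulus at most
\[
2\Big(\frac{\kappa-1}{\kappa+1}\Big)^{m/2}\le2e^{-2}<\frac12
\]
on the support of $\mu$. Multiplying the minimizer at step $i-m$ by this polynomial shows that $Z_{i-m}\le Z_i/4$ for $m\le i\le k$. Split the indices into blocks of length $m$, counting down from $k$. By Cauchy--Schwarz, block $l=0,1,\ldots$ contributes at most $\sqrt{mZ_{k-lm}}\le2^{-l}\sqrt{mZ_k}$. The total is at most $4\sqrt{\kappa Z_k}$.
\end{proof}

\begin{thebibliography}{99}\small

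\bibitem{amsel} N.~Amsel, T.~Chen, A.~Greenbaum, C.~Musco, and C.~Musco, \emph{Nearly optimal approximation of matrix functions by the Lanczos method}, NeurIPS, 2024; arXiv:2303.03358.

\bibitem{cgmm} T.~Chen, A.~Greenbaum, C.~Musco, and C.~Musco, \emph{Error bounds for Lanczos-based matrix function approximation}, SIAM J. Matrix Anal. Appl., 43 (2022); arXiv:2106.09806.

\bibitem{lanczosor} T.~Chen, A.~Greenbaum, C.~Musco, and C.~Musco, \emph{Low-memory Krylov subspace methods for optimal rational matrix function approximation}, SIAM J. Matrix Anal. Appl., 44 (2023).

\bibitem{meurant} T.~Chen and G.~Meurant, \emph{Near-optimal convergence of the full orthogonalization method}, Electron. Trans. Numer. Anal., 60 (2024).

\bibitem{persson} T.~Chen and D.~Persson, \emph{Optimal near-optimality bounds for the Lanczos method for matrix functions}, arXiv:2608.07160, 2026.

\bibitem{cullum} J.~Cullum and A.~Greenbaum, \emph{Relations between Galerkin and norm-minimizing iterative methods for solving linear systems}, SIAM J. Matrix Anal. Appl., 17 (1996).

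\bibitem{denisov} S.~A. Denisov and B.~Simon, \emph{Zeros of orthogonal polynomials on the real line}, J. Approx. Theory, 121 (2003).

\bibitem{eremenko} A.~Eremenko and P.~Yuditskii, \emph{Polynomials of the best uniform approximation to $\operatorname{sgn}(x)$ on two intervals}, J. Anal. Math., 114 (2011).

\bibitem{eshof} J.~van den Eshof, A.~Frommer, T.~Lippert, K.~Schilling, and H.~A. van der Vorst, \emph{Numerical methods for the QCD overlap operator. I. Sign-function and error bounds}, Comput. Phys. Commun., 146 (2002).

\bibitem{fgs} A.~Frommer, S.~G\"uttel, and M.~Schweitzer, \emph{Efficient and stable Arnoldi restarts for matrix functions based on quadrature}, SIAM J. Matrix Anal. Appl., 35 (2014).

\bibitem{radau} A.~Frommer, K.~Lund, M.~Schweitzer, and D.~B. Szyld, \emph{The Radau--Lanczos method for matrix functions}, SIAM J. Matrix Anal. Appl., 38 (2017).

\bibitem{frostig} R.~Frostig, C.~Musco, C.~Musco, and A.~Sidford, \emph{Principal component projection without principal component analysis}, ICML, 2016.

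\bibitem{golub} G.~H. Golub and G.~Meurant, \emph{Matrices, Moments and Quadrature with Applications}, Princeton University Press, 2010.

\bibitem{lovasz} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms, 30 (2007).

\bibitem{paige} C.~C. Paige, B.~N. Parlett, and H.~A. van der Vorst, \emph{Approximate solutions and eigenvalue bounds from Krylov subspaces}, Numer. Linear Algebra Appl., 2 (1995).

\bibitem{schoenberg} I.~J. Schoenberg, \emph{On P\'olya frequency functions. I. The totally positive functions and their Laplace transforms}, J. Anal. Math., 1 (1951).

\bibitem{schweitzer} M.~Schweitzer, \emph{Near instance optimality of the Lanczos method for Stieltjes and related matrix functions}, SIAM J. Matrix Anal. Appl., 46 (2025); arXiv:2503.04427.

\end{thebibliography}
\end{document}
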